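\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,xspace}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\bb}{bb}
\DeclareMathOperator{\area}{area}
\newcommand{\V}[1]{v_{\mathrm{#1}}}
\newcommand{\DEF}[1]{\textbf{\emph{#1}}}
\newcommand{\AR}{\textsc{AreaAnchoredRectangles}\xspace}
\newcommand{\BB}{\textsc{AreaBoundingBox}\xspace}
\newcommand{\ABB}{\textsc{AreaAnchoredBoundingBox}\xspace}

\begin{document}

\title{Shapley values of axis-parallel games by a single recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabello and Chan studied games whose players are $n$ points in the plane and in which a coalition is worth the area of its bounding box, of its anchored bounding box, or of the union of its anchored rectangles. They proved that all Shapley values of these games can be computed in $O(n^{3/2}\log n)$ time, and in $O(n\log^2 n)$ time when the points form a chain.

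We give a short proof of these bounds. The three games reduce to one problem: given $n$ rectangles, integrate a prescribed function of the depth over each of them. One recursion solves this problem, and it runs faster on chains without any modification. The proof needs no general position and also covers unions of arbitrary axis-parallel rectangles.
\end{abstract}

\section{Introduction}

Suppose that the points of a set $P\subset\RR^2$ arrive in random order, and that each one pays for the area it adds to the bounding box of its predecessors. The expected payment of a point is its Shapley value. How quickly can we find all these values? Cabello and Chan~\cite{CC} showed that subquadratic time suffices, for this game and for two related ones. The purpose of this paper is to give a simpler proof of their theorem.

\paragraph{The games.}
A \DEF{coalitional game} on a set $P$ of $n$ players is a function $v\colon 2^P\to\RR$ with $v(\emptyset)=0$. Let $o$ be the origin and let $\bb(Q)$ be the smallest axis-parallel rectangle containing $Q$. The three \DEF{axis-parallel games} take the following values on nonempty sets $Q\subseteq P$.
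\begin{description}
\item[\normalfont\AR:] $\V{ar}(Q)=\area\bigl(\bigcup_{p\in Q}\bb(\{o,p\})\bigr)$.
\item[\normalfont\BB:] $\V{bb}(Q)=\area(\bb(Q))$.
\item[\normalfont\ABB:] $\V{abb}(Q)=\area(\bb(Q\cup\{o\}))$.
\end{description}

\paragraph{Overview of the proof.}
The main result of~\cite{CC} is that all Shapley values of each of these games can be computed in $O(n^{3/2}\log n)$ time, and in $O(n\log^2n)$ time if $P$ is an increasing or decreasing chain. We prove it as Theorems~\ref{thm:ar} and~\ref{thm:bb}.

The original proof works on the grid spanned by the points, and uses range counting and convolutions to sum over blocks of cells that contain no point. It organizes the sums differently for different inputs: prefix sums for increasing chains, a dyadic family of blocks for decreasing chains, and $\sqrt n$ bands subdivided into blocks for general sets. Bounding boxes then require a second round, with a further count of permutations, three weights per cell, a second lemma on blocks, and adapted versions of the algorithms.

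Two observations remove these case distinctions.
\begin{itemize}
\item The area of a bounding box is a signed sum of areas of \emph{intersections} of rectangles. A location lying in $k$ rectangles carries weight $1/k$ in a union game and weight $1/(n-k)$ in an intersection game. An algorithm that accepts an arbitrary function of $k$ therefore solves all three games.
\item We cut the plane recursively at both coordinate medians \emph{at once}. An axis-parallel line then meets $O(\sqrt n)$ boxes of the recursion. A chain occupies only two opposite parts of each box that is cut, so for chains the same recursion gives $O(\log n)$.
\end{itemize}
The resulting algorithm uses only sorting, prefix sums and polynomial multiplication. It does not care whether the rectangles are anchored, so we also obtain the $O(n^{3/2}\log n)$ bound when each player owns an arbitrary axis-parallel rectangle.

The paper~\cite{CC} also gives algorithms for the convex hull and the smallest enclosing disk. These are independent of the main result; we include short proofs for completeness.

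\paragraph{Related work.}
Sharing each location equally among the players that cover it is how Littlechild and Owen~\cite{LO} solved the airport game, and it is the starting point of~\cite{CC}. We also keep from~\cite{CC} the idea of obtaining all column sums and row sums of an empty block by convolution. Our expansion of the bounding box is a variant of the inclusion-exclusion used there to pass from $\V{bb}$ to $\V{abb}$. Staals and Tsirogiannis~\cite{ST} use a similar expansion for expected areas.

Subdividing until all rectangles look like slabs is the approach of Overmars and Yap~\cite{OY} and of Chan~\cite{Chan} to Klee's measure problem, and the $O(\sqrt n)$ bound is the usual one for $k$-d trees~\cite[Chapter~5]{BCKO}. The algorithm closest to ours is that of Barbay, P\'erez-Lantero and Rojas-Ledesma~\cite{BPR}, which finds in $O(n^{3/2}\log n)$ time the area covered by exactly $k$ out of $n$ rectangles, for every $k$. It too replaces covering rectangles by a counter and multiplies polynomials at the leaves. Our recursion follows their scheme with two changes: it returns one value per rectangle, and it makes both cuts simultaneously, which gives the bound for chains. Convolutions were also used by Tan~\cite{Tan} for Shapley values of the mean width in three dimensions.

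\paragraph{Assumptions.}
As in~\cite{CC}, we count operations on a unit-cost real RAM. We take $n\ge2$. General position is needed only in Section~\ref{sec:other}.

\paragraph{Organization.}
After the preliminaries in Section~\ref{sec:prelim}, we describe the recursion in Section~\ref{sec:depth}. Sections~\ref{sec:union} and~\ref{sec:bb} apply it to unions and to bounding boxes, which completes the main proof. Section~\ref{sec:other} treats hulls and disks, and Section~\ref{sec:concl} has some closing remarks.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Geometry.}
The coordinates of a point $p$ are $x(p)$ and $y(p)$. A \DEF{rectangle} is a product of two closed bounded intervals, and a \DEF{box} is a product of two nonempty open bounded intervals. A rectangle \DEF{crosses} a box if it meets the box but does not contain it. In that case one of its sides meets the box. A rectangle with a corner in a box crosses that box.

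A finite multiset of points is a \DEF{chain} if it can be listed so that each of the two coordinates is nondecreasing or nonincreasing along the list. A chain remains a chain if we delete points or apply a monotone function to a coordinate. The median of an even number of reals is the average of the two middle ones.

\paragraph{Algebraic computations.}
Two polynomials of degree at most $k$ can be multiplied in $O(k\log k)$ time with the fast Fourier transform~\cite[Chapter~30]{CLRS}. Apart from sorting, this is the only result that the main proof quotes.

\paragraph{Shapley values.}
Order $P$ uniformly at random and let $Q_p$ be the set of players strictly before $p$. The \DEF{Shapley value} of $p$ is
\[
\phi(p,v)~=~\EE\bigl[v(Q_p\cup\{p\})-v(Q_p)\bigr].
\]
It is linear in $v$. The following formula is well known.

\begin{lemma}
\label{le:share}
Let each player $p$ own a bounded measurable set $A_p\subset\RR^2$, and let $v(Q)=\area(\bigcup_{p\in Q}A_p)$. Then
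\[
\phi(p,v)~=~\int_{A_p}\frac{dz}{|\{q\in P\mid z\in A_q\}|}.
\]
\end{lemma}
\begin{proof}
Player $p$ adds the location $z\in A_p$ to the union exactly when $p$ comes first among the owners of $z$. Each owner is equally likely to come first. Integrate this probability over $A_p$.
\end{proof}

\section{Integrating a function of the depth}
\label{sec:depth}

Fix a list $\mathcal R$ of $n$ rectangles, a box $U$, and real numbers $f(0),\dots,f(n)$. The \DEF{corners} are the $4n$ corners of these rectangles, counted with multiplicity. The \DEF{depth} $d(z)$ is the number of rectangles of $\mathcal R$ that contain $z$. We set
\[
\sigma(A)~=~\int_A f(d(z))\,dz .
\]
Our goal is to compute $\sigma(U)$ and all the values $\sigma(U\cap R)$, $R\in\mathcal R$.

A \DEF{subproblem} $(B,S,c)$ consists of a box $B$, a sublist $S$ of $\mathcal R$, and an integer $0\le c\le n-|S|$ such that
\begin{equation}
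\label{eq:invariant}
d(z)~=~c+|\{R\in S\mid z\in R\}|\qquad\text{for all }z\in B.
\end{equation}
Its \DEF{answers} are $\sigma(B)$ and the values $\sigma(B\cap R)$, $R\in S$. We want the answers to $(U,\mathcal R,0)$.

\subsection{Boxes without corners}

\begin{lemma}
\label{le:leaf}
Let $(B,S,c)$ be a subproblem in which $B$ contains no corner and every rectangle of $S$ crosses $B$. Its answers can be computed in $O(1+|S|\log n)$ time.
\end{lemma}
\begin{proof}
Write $B=I\times J$ and $R=I_R\times J_R$ for $R\in S$. If $I\not\subseteq I_R$ and $J\not\subseteq J_R$, then $I_R$ has an endpoint in $I$ and $J_R$ has an endpoint in $J$, which gives a corner in $B$. So $R$ is either \emph{vertical}, meaning $J\subseteq J_R$, or \emph{horizontal}, meaning $I\subseteq I_R$. It is not both, because it does not contain $B$.

Let $\alpha$ and $\beta$ be the numbers of vertical and horizontal rectangles. Let $a(x)$ count the vertical ones with $x\in I_R$, and let $b(y)$ count the horizontal ones with $y\in J_R$. By~\eqref{eq:invariant},
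\[
d(x,y)~=~c+a(x)+b(y)\qquad\text{on }B.
\]
Sorting the endpoints gives the step functions $a$ and $b$, and also the lengths $h_j$ of the sets $\{y\in J\mid b(y)=j\}$ for $0\le j\le\beta$. For $x\in I$ we have
\[
\int_J f(d(x,y))\,dy~=~g(a(x)),\qquad\text{where}\quad g(i)~=~\sum_{j=0}^{\beta}h_j\,f(c+i+j).
\]
For $0\le i\le\alpha$, the number $g(i)$ is the coefficient of $\xi^{\beta+i}$ in
\[
\Biggl(\sum_{j=0}^{\beta}h_j\,\xi^{\beta-j}\Biggr)\Biggl(\sum_{k=0}^{\alpha+\beta}f(c+k)\,\xi^{k}\Biggr),
\]
so one multiplication gives all these numbers.

Now $\sigma(B)$ is the integral of the step function $g(a(x))$ over $I$, and for a vertical rectangle $R$ the value $\sigma(B\cap R)$ is its integral over $I\cap I_R$. Prefix sums along the sorted endpoints give all these integrals in linear time. For the horizontal rectangles we exchange the coordinates.
\end{proof}

\subsection{The recursion}

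We solve a subproblem $(B,S,c)$ as follows.
\begin{enumerate}
\item Let $S_B$ consist of the rectangles of $S$ that cross $B$. Let $c'$ be $c$ plus the number of rectangles of $S$ that contain $B$.
\item If $B$ contains no corner, solve $(B,S_B,c')$ by Lemma~\ref{le:leaf}. Otherwise \DEF{split} $B$ into four boxes, its \DEF{children}, by cutting at the median $x$-coordinate and at the median $y$-coordinate of the corners in $B$. Solve $(B',S_B,c')$ recursively for each child $B'$, and add the four lists of answers.
\item For each $R\in S\setminus S_B$, the answer is $\sigma(B)$ if $R$ contains $B$, and $0$ otherwise.
\end{enumerate}
Step~1 preserves~\eqref{eq:invariant}, and the children partition $B$ up to a set of area zero, so the answers are correct. Each child has at most half of the corners of its parent, so the recursion ends. A rectangle that crosses a child also crosses the parent. Hence, when we start from $(U,\mathcal R,0)$, the list $S_B$ holds all rectangles of $\mathcal R$ that cross $B$, and we can read off the corners in $B$ from it.

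\begin{lemma}
\label{le:line}
An axis-parallel line meets $O(\sqrt n)$ of the boxes that are split. If the corners in $U$ form a chain, it meets $O(\log n)$ of them.
\end{lemma}
\begin{proof}
When a box is split, the children met by the line all lie on one side of the cut parallel to it. So there are at most two of them, and together they contain at most half of the corners of the box. By induction, at level $i$ of the recursion the line meets at most $2^i$ boxes, and these contain at most $4n/2^i$ corners in total. Every box that is split contains a corner. Thus the number of such boxes met by the line is at most
\[
\sum_{i\ge0}\min\{2^i,\,4n/2^i\}~=~O(\sqrt n).
\]

Suppose that the corners in $U$, and hence the corners in each box, form a chain. The two cuts of a box meet at the middle point of its chain, or halfway between the two middle points. By monotonicity, the chain lies in two opposite closed quadrants around this point. So two diagonally opposite children contain no corner, and the line meets at most one of the other two. Therefore it meets at most one split box at each level, and none once $4n/2^i<1$.
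\end{proof}

\begin{theorem}
\label{thm:depth}
The values $\sigma(U)$ and $\sigma(U\cap R)$, $R\in\mathcal R$, can be computed in $O(n^{3/2}\log n)$ time. If the corners in $U$ form a chain, the time is $O(n\log^2n)$.
\end{theorem}
\begin{proof}
Excluding its recursive calls, a subproblem with list $S$ takes $O(1+|S|\log n)$ time; here we use Lemma~\ref{le:leaf} and find the medians by sorting. The first call thus takes $O(n\log n)$ time. We charge every other call to its parent, so a split box $B$ is charged $O(|S_B|\log n)$ for its four children. Each rectangle of $S_B$ has a side that meets $B$. Applying Lemma~\ref{le:line} to the lines through the $4n$ sides, we see that the sum of $|S_B|$ over the split boxes is $O(n^{3/2})$ in general, and $O(n\log n)$ for a chain.
\end{proof}

\section{Union of rectangles}
\label{sec:union}

In this section and the next we choose $M$ such that $P\subset(-M,M)^2$.

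\begin{theorem}
\label{thm:ar}
All Shapley values of the \AR game on $n$ points can be found in $O(n^{3/2}\log n)$ time, and in $O(n\log^2n)$ time for a chain. The first bound holds for the area of the union of any $n$ rectangles, one per player.
\end{theorem}
\begin{proof}
Let $R_p$ be the rectangle of player $p$. Take $f(0)=0$ and $f(k)=1/k$ for $k\ge1$. By Lemma~\ref{le:share}, the Shapley value of $p$ is $\sigma(R_p)$. The first bound follows from Theorem~\ref{thm:depth} with a box $U$ that contains all the rectangles.

Now let $P$ be a chain and $R_p=\bb(\{o,p\})$. The axes cut $(-M,M)^2$ into four boxes. We apply Theorem~\ref{thm:depth} to each of them and add the results. Every corner of $R_p$ other than $p$ lies on an axis, so the corners in each of the four boxes form a chain.
\end{proof}

\section{Bounding boxes}
\label{sec:bb}

Let $U=(-M,M)^2$. We first express intersection games through $\sigma$.

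\begin{lemma}
\label{le:intersection}
Let each player $p$ own a rectangle $R_p\subseteq[-M,M]^2$, and let $v(Q)=\area(\bigcap_{p\in Q}R_p)$ for $Q\ne\emptyset$. Define $\sigma$ from these rectangles with $f(k)=1/(n-k)$ for $k<n$ and $f(n)=0$. Then
\[
\phi(p,v)~=~\frac{\area(U)}{n}-\sigma(U)+\sigma(U\cap R_p).
\]
\end{lemma}
\begin{proof}
For every $Q\subseteq P$, including the empty set,
\[
v(Q)~=~\area\Bigl(\bigcup_{p\in Q}U\Bigr)-\area\Bigl(\bigcup_{p\in Q}(U\setminus R_p)\Bigr).
\]
A location $z\in U$ has $n$ owners in the first union game and $n-d(z)$ owners in the second. By Lemma~\ref{le:share}, the Shapley values of $p$ in these games are $\area(U)/n$ and $\sigma(U\setminus R_p)$.
\end{proof}

\begin{theorem}
\label{thm:bb}
All Shapley values of the \BB game and of the \ABB game on $n$ points can be found in $O(n^{3/2}\log n)$ time, and in $O(n\log^2n)$ time for a chain.
\end{theorem}
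\begin{proof}
For $\V{bb}$ put $\ell_p=r_p=x(p)$. For $\V{abb}$ put $\ell_p=\min\{x(p),0\}$ and $r_p=\max\{x(p),0\}$. Consider the intervals
\[
I^0_p=[-M,M],\qquad I^1_p=[-M,\ell_p],\qquad I^2_p=[r_p,M]
\]
and the signs $\varepsilon_0=1$, $\varepsilon_1=\varepsilon_2=-1$. In either game, the bounding box associated with a nonempty coalition $Q$ has width
\[
\max_{p\in Q}r_p-\min_{p\in Q}\ell_p
~=~2M-\Bigl(M+\min_{p\in Q}\ell_p\Bigr)-\Bigl(M-\max_{p\in Q}r_p\Bigr)
~=~\sum_{s=0}^2\varepsilon_s\operatorname{length}\Bigl(\bigcap_{p\in Q}I^s_p\Bigr).
\]
Define $J^0_p,J^1_p,J^2_p$ in the same way from $y(p)$. Multiplying width and height, we find that the value of $Q$ is
\[
\sum_{s=0}^2\sum_{t=0}^2\varepsilon_s\varepsilon_t\,\area\Bigl(\bigcap_{p\in Q}I^s_p\times J^t_p\Bigr).
\]
By linearity and Lemma~\ref{le:intersection}, it is enough to apply Theorem~\ref{thm:depth} once for each of the nine pairs $(s,t)$.

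If $s=0$ or $t=0$, no corner lies in $U$. Otherwise $I^s_p\times J^t_p$ has exactly one corner in $U$, whose coordinates are nondecreasing functions of $x(p)$ and of $y(p)$, respectively. So whenever $P$ is a chain, the corners in $U$ form a chain, and the second bound of Theorem~\ref{thm:depth} applies.
\end{proof}

\section{Convex hull and enclosing disk}
\label{sec:other}

We turn to the other results of~\cite{CC}, under the assumptions made there: no three points are collinear and, for disks, no four are cocircular and no three span a right triangle. We write the value of a coalition as a sum over candidate edges or disks, as is customary for expected areas~\cite{ST}. The probabilities involved are those of~\cite{CC}. A classical inversion lets one planar lemma serve both games, so that no arrangement of planes is needed.

For disjoint sets $X,Y\subseteq P$ with $X\neq\emptyset$, let $u_{X,Y}(Q)$ be $1$ if $X\subseteq Q$ and $Y\cap Q=\emptyset$, and $0$ otherwise.

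\begin{lemma}
\label{le:pattern}
Let $\rho=1/\binom{|X|+|Y|}{|X|}$. Then $\phi(p,u_{X,Y})$ is $\rho/|X|$ for $p\in X$, is $-\rho/|Y|$ for $p\in Y$, and is $0$ for all other players.
\end{lemma}
\begin{proof}
Along a random order the value stays $0$ unless all of $X$ precedes all of $Y$, which has probability $\rho$. In that case it rises by $1$ at the last player of $X$ and drops by $1$ at the first player of $Y$, if there is one. The claim follows by symmetry within $X$ and within $Y$.
\end{proof}

Let $H(q,r)$ be the set of points of $P$ strictly to the right of the directed line from $q$ to $r$.

\begin{lemma}
\label{le:halfplanes}
In $O(n^2)$ time we can compute all sizes $|H(q,r)|$ and, given a weight for each ordered pair $(q,r)$, the total weight of the pairs with $p\in H(q,r)$ for every $p\in P$.
\end{lemma}
\begin{proof}
The circular orders of $P\setminus\{q\}$ around $q$, for all $q\in P$, can be obtained in $O(n^2)$ total time from the dual line arrangement~\cite{EOS}. Fix $q$. The set $H(q,r)$ consists of the points less than half a turn clockwise from $r$. The points $r$ with $p\in H(q,r)$ are those less than half a turn counterclockwise from $p$. Rotating a halfplane once around $q$ thus gives, in $O(n)$ time, all the sizes $|H(q,r)|$ and the contribution of the pairs $(q,r)$ to every total.
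\end{proof}

\begin{theorem}
\label{thm:other}
All Shapley values for the area or the perimeter of the convex hull can be found in $O(n^2)$ time. For the area or the perimeter of the smallest enclosing disk they can be found in $O(n^3)$ time.
\end{theorem}
\begin{proof}
The pair $(q,r)$ is a counterclockwise edge of the convex hull of $Q$ exactly when $u_{\{q,r\},H(q,r)}(Q)=1$; here a segment has two opposite edges. So the hull game is
\[
\sum_{q\ne r}\lambda(q,r)\,u_{\{q,r\},H(q,r)},
\]
with $\lambda(q,r)=\frac12\det(q,r)$ for the area and $\lambda(q,r)=\|q-r\|$ for the perimeter. Once the sizes $|H(q,r)|$ are known, Lemma~\ref{le:pattern} gives the contribution of each term to $q$ and $r$, which we add directly, and its common contribution to the points of $H(q,r)$, which we add using Lemma~\ref{le:halfplanes}.

For disks, a \emph{basis} is a pair of points of $P$ or a triple spanning an acute triangle. Let $D_X$ be the smallest disk containing a basis $X$. By general position, $X$ is the set of all points of $P$ on its boundary. A disk containing $Q$ is the smallest one exactly when its center lies in the convex hull of the points of $Q$ on its boundary. So each $Q$ with $|Q|\ge2$ has a unique basis with $X\subseteq Q\subset D_X$, and $D_X$ is then its smallest enclosing disk. The disk game is therefore
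\[
\sum_{\text{bases }X}\lambda(X)\,u_{X,\,P\setminus D_X},
\]
where $\lambda(X)$ is the area or the perimeter of $D_X$. We handle each of the $O(n^2)$ pairs directly in $O(n)$ time.

Assign each triple to one of its points, and consider the triples $X=\{q,r,s\}$ assigned to $q$. Translate $q$ to the origin and map each other point $p$ to $p^*=p/\|p\|^2$. No three images are collinear, since their preimages would lie on a circle or a line through $q$. If $m$ is the center of $D_X$, then
\[
p\notin D_X\iff\|p-m\|>\|m\|\iff\langle p^*,m\rangle<\tfrac12 ,
\]
and $r^*,s^*$ lie on the line $\langle z,m\rangle=\frac12$. Thus $P\setminus D_X$ becomes one of the sets $H(r^*,s^*)$ and $H(s^*,r^*)$ of the image points. As for the hull, Lemmas~\ref{le:pattern} and~\ref{le:halfplanes} give the contributions of all triples assigned to $q$ in $O(n^2)$ time. There are $n$ choices of $q$.
\end{proof}

\section{Conclusions}
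\label{sec:concl}

All the bounds of Cabello and Chan for the three axis-parallel games follow from Theorem~\ref{thm:depth}. Since $f$ is arbitrary there, the method is not tied to Shapley values. For example, Banzhaf values are obtained by letting each other player join $Q_p$ independently with probability $1/2$. A location with $k$ owners then has weight $2^{1-k}$ instead of $1/k$ in Lemma~\ref{le:share}, and the same running times follow.

We have not improved the exponent $3/2$. For the depth distribution of arbitrary rectangles, a near-linear algorithm would give near-quadratic matrix multiplication~\cite{BPR}. Is there a similar obstacle for the Shapley values of anchored rectangles, or can the particular function $1/k$ be exploited?

\end{document}
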